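\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cN}{\mathcal N}
\newcommand{\mpc}{$\mu^{\#}_{pc}$}

\title{A short proof of Grothendieck's theorem for pseudocompact spaces with a dense Lindel\"of $\Sigma$-subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reznichenko proved that if a pseudocompact space $X$ has a dense Lindel\"of $\Sigma$-subspace, then every pseudocompact subspace of $C_p(X)$ has compact closure. We give a short proof that uses only sequences of open sets and the Baire property of pseudocompact spaces. The remaining cases of his theorem are derived by the same scheme.
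\end{abstract}

\section{Introduction}

For a Tychonoff space $X$, let $C_p(X)\subset\R^X$ be the space of continuous real-valued functions with the pointwise topology. A subset of $C_p(X)$ is \emph{precompact} if its closure in $C_p(X)$ is compact. By the theorems of Eberlein \cite{Eb} and Grothendieck \cite{Gr}, relatively countably compact subsets of $C_p(X)$ are precompact when $X$ is countably compact. Asanov and Velichko \cite{AV} extended this to bounded subsets, and in particular to pseudocompact ones. Shakhmatov's space \cite{Sh} shows that the last statement fails for pseudocompact $X$.

Following \cite{R24}, we call $X$ \emph{\mpc-pseudocompact} if $X$ is pseudocompact and all pseudocompact subspaces of $C_p(X)$ are precompact. Our aim is a simpler proof of the following theorem.

\begin{theorem}[{Reznichenko \cite[Theorem 1]{R24}}]\label{t:main}
A pseudocompact space $X$ is \mpc-pseudocompact if it has a dense subspace $Y$ of one of the following kinds:
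\begin{enumerate}
\item[\rm(1)] a pointwise nearly $q_D$-space;
\item[\rm(2)] a $\sigma$-$\be$-unfavorable space;
\item[\rm(3)] a strongly Bouziad space;
\item[\rm(4)] a $\widetilde W$-space;
\item[\rm(5)] a space of countable $\pi$-character;
\item[\rm(6)] a Lindel\"of $\Sigma$-space;
\item[\rm(7)] a continuous image of a $k_\sigma$-flavoured space $Z$, where either
\begin{enumerate}
\item[\rm(a)] $Z$ is $\om$-stable and $e(Z^n)\le\om$ for all $n$, or
\item[\rm(b)] $\mathrm{MA}+\neg\mathrm{CH}$ holds and $e(Z^n)\le\om$ for all $n$, or
\item[\rm(c)] $\mathrm{PFA}$ holds and $e(Z)\le\om$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The principal case is (6). In \cite{R24} it is proved by lifting the functions to a Lindel\"of $p$-space, over which a Grothendieck-type theorem is already known \cite{A97}. The resulting compactum is monolithic by the stability theorem and countably tight by the Arhangel'skii--Pytkeev theorem. By another theorem of Arhangel'skii it therefore has a point of countable character. That point is transferred back, and the proof ends with a criterion from \cite{R22}, which rests on extending separately continuous functions to Stone--\v Cech compactifications.

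We use none of these results for (6). Let $P\subset C_p(X)$ be pseudocompact. In Section~\ref{s:sigma} a single induction produces open sets $V_n\subset P$ and functions $f_n\in V_n$ such that $f_n$ converges on $Y$ to \emph{every} member of $\bigcap_n\cl{V_n}$. This intersection is therefore one point, and the $V_n$ form a $\pi$-base at it. In Section~\ref{s:qc} we show that a dense set of such points makes $P$ precompact. These two sections form a complete proof of (6), under a weaker hypothesis on $Y$.

Section~\ref{s:games} treats (1)--(5), and Section~\ref{s:flav} treats (7). Three places there depend on published theorems, which are stated where they are used. In case (3) we quote a lemma of Moors, exactly as \cite{R24} does. Case (7) uses the theorems of Eberlein and Preiss--Simon. Case (7c) also uses known theorems on tightness, one of which requires PFA.

The route through quasi-continuity and the statements of Propositions~\ref{p:crit} and~\ref{p:pi} are due to Reznichenko \cite{R22}. His proof of Proposition~\ref{p:crit} also has two inductions. Here both are reduced to one form of Grothendieck's double limit argument, and no compactification is needed. The proof of Proposition~\ref{p:sigma} appears to be new. It is related to the game proofs of Namioka's theorem \cite{Ch,SR} and to the theorem of Leiderman and Gruenhage that Gul'ko compacta have dense metrizable subspaces \cite{Le,Gru}. For separable spaces, a direct proof of quasi-continuity was given recently in \cite{R26a}.

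\section{Definitions and notation}

All spaces are Tychonoff. The definitions needed only for cases (1)--(4) and (7) are postponed to Sections~\ref{s:games} and~\ref{s:flav}.

\subsection{Compactness-type properties}

A sequence of sets or points \emph{accumulates} to $x$ if each neighborhood of $x$ meets infinitely many of its terms. A space is pseudocompact if and only if every sequence of nonempty open sets in it accumulates to some point. Pseudocompact spaces are Baire, and metrizable ones are compact. Pseudocompactness passes to continuous images and to closures of open sets. For these facts see \cite[Section 3.10]{En}.

A \emph{Lindel\"of $\Sigma$-space} is a continuous image of a closed subspace of $M\times C$, with $M$ separable metrizable and $C$ compact.

A \emph{$\pi$-base} at a point is a family of nonempty open sets such that each neighborhood of the point contains one of them. The point has \emph{countable $\pi$-character} if it has a countable $\pi$-base.

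\subsection{Function spaces}

A pseudocompact set $P\subset C_p(X)$ is pointwise bounded, so its closure in $\R^X$ is compact. Hence $P$ is precompact as soon as all members of that closure are continuous.

The \emph{evaluation} $\Phi\colon X\times P\to\R$, $\Phi(x,h)=h(x)$, is separately continuous. A \emph{box} is a product $U\times V$ of nonempty open sets. A function on $X\times P$ is \emph{quasi-continuous} if, for each open interval $I$, every box on which the function takes a value in $I$ contains a box that is mapped into $I$. It is equivalent to ask for a box mapped into $\cl I$.

\section{Quasi-continuity and precompactness}\label{s:qc}

\begin{proposition}\label{p:nest}
Let $V_0\supset V_1\supset\dots$ be nonempty open subsets of a pseudocompact space $P$, and let $H=\bigcap_n\cl{V_n}$. Then $H\ne\varnothing$, and the following hold.
\begin{enumerate}
\item[\rm(i)] If $f_n\in V_n$ and $u\colon P\to\R$ is continuous, then every cluster value of the bounded sequence $(u(f_n))$ belongs to $u(H)$.
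\item[\rm(ii)] If $H=\{f\}$, then the sets $V_n$ form a $\pi$-base at $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Any accumulation point of $(V_n)$ lies in $H$. If $c$ is a cluster value of $(u(f_n))$, the open sets $\{h\in V_n:|u(h)-c|<2^{-n}\}$ are nonempty. They accumulate to a point of $H$ at which $u=c$. This gives (i). For (ii), let $O$ be a neighborhood of $f$, and take a continuous $u$ with $u(f)=0$ and $u=1$ off $O$. By (i), we cannot choose $f_n\in V_n\setminus O$ for all $n$.
\end{proof}

\begin{proposition}\label{p:dl}
Let $P$ be pseudocompact and $F\colon X\times P\to\R$ separately continuous. Let $V_0\supset V_1\supset\dots$ be open in $P$, let $f_n\in V_n$, and let $(U_n)$ be a sequence of subsets of $X$ with an accumulation point. If $A,B\subset\R$ are closed and
\[
F(U_n\times V_{n+1})\subset A,\qquad F(U_n\times\{f_0,\dots,f_n\})\subset B\qquad\text{for all }n,
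\]
then $A\cap B\ne\varnothing$.
\end{proposition}

\begin{proof}
Let $(U_n)$ accumulate to $x$, and put $u=F(x,\cdot)$ and $H=\bigcap_n\cl{V_n}$. Separate continuity gives $F(U_n\times H)\subset A$ for all $n$, and then $u(H)\subset A$. It also gives $u(f_i)\in B$ for all $i$. By Proposition~\ref{p:nest}(i), a cluster value of $(u(f_i))$ lies in $A\cap B$.
\end{proof}

\begin{proposition}\label{p:crit}
Let $X$ and $P\subset C_p(X)$ be pseudocompact. If the evaluation on $X\times P$ is quasi-continuous, then $P$ is precompact.
\end{proposition}

\begin{proof}
Fix $x_*\in X$ and $\ep>0$, and put $F(x,h)=|h(x)-h(x_*)|$. This function is separately continuous. It is also quasi-continuous, because $h(x_*)$ depends continuously on $(x,h)$.

\smallskip
\emph{Claim. Every nonempty open $V\subset P$ contains a nonempty open $V'$ such that $F\le\ep$ on $W\times V'$ for some open $W\ni x_*$.}

Suppose this fails for $V_0=V$. Given a nonempty open $V_n\subset V$, pick $f_n\in V_n$ and put
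\[
W_n=\{x: F(x,f_i)<\ep/2\text{ for }i\le n\}.
\]
This is an open neighborhood of $x_*$, so $F>\ep$ at some point of $W_n\times V_n$. By quasi-continuity, $F>\ep$ on some box $U_n\times V_{n+1}\subset W_n\times V_n$. The sequence $(U_n)$ accumulates in $X$, which contradicts Proposition~\ref{p:dl}. The claim is proved.

\smallskip
Now let $g$ belong to the closure of $P$ in $\R^X$, and suppose that $x_*$ is in the closure of $E=\{x:|g(x)-g(x_*)|>2\ep\}$. Put $W_0=X$. Given an open $W_n\ni x_*$, pick $x_n\in W_n\cap E$. The open set
\[
\{h\in P: F(x_i,h)>2\ep\text{ for }i\le n\}
\]
is nonempty, because $g$ satisfies these inequalities. By the claim, it contains a nonempty open $V_n$ such that $F\le\ep$ on $W_{n+1}\times V_n$, where $W_{n+1}\subset W_n$ is an open neighborhood of $x_*$. The sequence $(V_n)$ accumulates in $P$. This contradicts Proposition~\ref{p:dl} with the two factors interchanged. As $x_*$ and $\ep$ were arbitrary, $g$ is continuous.
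\end{proof}

\begin{proposition}\label{p:pi}
Let $X$ and $P\subset C_p(X)$ be pseudocompact. If the points of countable $\pi$-character are dense in $P$, then $P$ is precompact.
\end{proposition}

\begin{proof}
We check that the evaluation is quasi-continuous. Let $I$ be an open interval, and let $h(x)\in I$ for a point $(x,h)$ of a box $U\times V$. Moving $h$ slightly, we may assume that it has a countable $\pi$-base of sets $V_n\subset V$. The nonempty open set $U'=U\cap h^{-1}(I)$ is covered by the closed sets
\[
\{x'\in X: f(x')\in\cl I\text{ for all }f\in V_n\},\qquad n\in\om.
\]
Since $X$ is Baire, one of them contains a nonempty open $U''\subset U'$. The corresponding box $U''\times V_n$ is mapped into $\cl I$.
\end{proof}

\section{Dense Lindel\"of $\Sigma$-subspaces}\label{s:sigma}

We need only the following property of a set $Y\subset X$.
\begin{itemize}
\item[$(\Sigma)$] There is a countable family $\cN$ of subsets of $X$ such that each $y\in Y$ has sets $N_0,N_1,\ldots\in\cN$, all containing $y$, for which every sequence of points $y_j\in N_j$ accumulates in $X$.
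\end{itemize}

\begin{proposition}\label{p:sigma}
Let $X$ have a dense subset $Y$ with property $(\Sigma)$, and let $P\subset C_p(X)$ be pseudocompact. Then the points of countable $\pi$-character are dense in $P$.
\end{proposition}

\begin{proof}
A \emph{pattern} is a tuple $(N,J,I_0,\dots,I_k)$, where $N\in\cN$ and the other entries are open intervals with rational endpoints. List all patterns in a sequence, repetitions allowed, so that the $n$th pattern has $k\le n$.

Given a nonempty open $V\subset P$, take a nonempty open $V_0$ with $\cl{V_0}\subset V$. At step $n$, pick any $f_n\in V_n$ and consider the $n$th pattern $(N,J,I_0,\dots,I_k)$. Call a point $z\in N$ \emph{admissible} if
\[
f_i(z)\in I_i\ \text{ for all }i\le k,\qquad h(z)\in J\ \text{ for some }h\in V_n .
\]
If there is an admissible point, choose one, say $z$, and put $V_{n+1}=\{h\in V_n:h(z)\in J\}$. Otherwise put $V_{n+1}=V_n$.

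Let $H=\bigcap_n\cl{V_n}$. We claim that
\begin{equation}\label{e:conv}
f(y)=\lim_n f_n(y)\qquad\text{for all }f\in H\text{ and }y\in Y.
\end{equation}
Fix $f$, $y$ and a rational open interval $J\ni f(y)$, and take the sets $N_j\ni y$ from $(\Sigma)$. For each $j$, consider a pattern $(N_j,J,I_0,\dots,I_j)$ in which $I_i$ contains $f_i(y)$ and has length less than $2^{-j}$. At a step $n$ where this pattern was considered, $y$ itself was admissible, since $f\in\cl{V_n}$. So a point $y_j\in N_j$ was chosen at that step, and it satisfies
\[
|f_i(y_j)-f_i(y)|<2^{-j}\ \text{ for }i\le j,\qquad h(y_j)\in\cl J\ \text{ for all }h\in H.
\]
Let $x\in X$ be an accumulation point of $(y_j)$. By continuity, $f_i(x)=f_i(y)$ for all $i$, and $h(x)\in\cl J$ for all $h\in H$. Apply Proposition~\ref{p:nest}(i) to $u(h)=h(x)$. It shows that all cluster values of the bounded sequence $f_n(y)=f_n(x)$ lie in $\cl J$. Since $J$ was arbitrary, \eqref{e:conv} follows.

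By \eqref{e:conv}, any two members of $H$ agree on $Y$, and hence on $X$. So $H$ consists of a single point of $V$. It has countable $\pi$-character by Proposition~\ref{p:nest}(ii).
\end{proof}

\begin{theorem}\label{t:sigma}
A pseudocompact space with a dense subset satisfying $(\Sigma)$ is \mpc-pseudocompact. In particular, case {\rm(6)} of Theorem~\ref{t:main} holds.
\end{theorem}

\begin{proof}
The first assertion follows from Propositions~\ref{p:sigma} and~\ref{p:pi}. For the second, let $Y=\ph(S)$, where $\ph$ is continuous and $S$ is closed in $M\times C$, with $M$ separable metrizable and $C$ compact. Let $\cN$ consist of the sets $\ph(S\cap(B\times C))$, with $B$ in a countable base of $M$. For $y=\ph(m,c)$, let the $N_j$ correspond to basic neighborhoods of $m$ with diameters tending to $0$. If $y_j\in N_j$, then $y_j=\ph(m_j,c_j)$ with $m_j\to m$. The points $(m_j,c_j)$ accumulate in $S$, so $(y_j)$ accumulates in $Y$.
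\end{proof}

\section{Conditions defined by games}\label{s:games}

Let $Y$ be a space. Each of the following games has rounds $n\in\om$.

The space $Y$ is a \emph{pointwise nearly $q_D$-space} if for each $y\in Y$ there is a dense $D\subset Y$ such that player $\al$ has a winning strategy in this game. Player $\be$ picks $x_n\in D\cap W_{n-1}$, where $W_{-1}=Y$, and $\al$ answers with a neighborhood $W_n$ of $y$. Player $\al$ wins if $(x_n)$ accumulates in $Y$.

The space $Y$ is \emph{$\sigma$-$\be$-unfavorable} if $\be$ has no winning strategy in this game. Player $\be$ picks a nonempty open $B_n\subset A_{n-1}$, where $A_{-1}=Y$, and $\al$ answers with a nonempty open $A_n\subset B_n$ and a point $a_n\in Y$. Player $\al$ wins if $\bigcap_nB_n$ meets the closure of $\{a_n:n\in\om\}$.

The space $Y$ is a \emph{$\widetilde W$-space} if for each $y\in Y$ player $\al$ has a winning strategy in this game. Player $\al$ picks a nonempty open $W_n\subset Y$, and $\be$ answers with $x_n\in W_n$. Player $\al$ wins if $y$ is in the closure of $\{x_n:n\in\om\}$.

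For \emph{strongly Bouziad} spaces we refer to \cite{Mo}. All that we use about them is \cite[Lemma 4]{Mo}, taken in the form in which it is applied in \cite{R24}:
\begin{itemize}
\item[(M)] if $Y$ is strongly Bouziad and $P$ is pseudocompact, then every separately continuous function $Y\times P\to\R$ is quasi-continuous.
\end{itemize}

The arguments below are short versions of known game arguments; see \cite{Ch,SR,Bo,DM,R24}.

\begin{theorem}\label{t:games}
Cases {\rm(1)--(5)} of Theorem~\ref{t:main} hold.
\end{theorem}

\begin{proof}
Let $P\subset C_p(X)$ be pseudocompact. By Proposition~\ref{p:crit}, it suffices to show that the evaluation is quasi-continuous. Suppose not. Then there are a point $(x,h)$ of a box $U\times V$ and an $\ep>0$ such that the function $G(x',f)=|f(x')-h(x)|$ has the following property.
\begin{itemize}
\item[$(*)$] Every box inside $U\times V$ contains a point where $G>2\ep$.
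\end{itemize}
By separate continuity, the first coordinate of this point can be taken in any given dense subset of $X$. Choose $y\in Y\cap U$ with $G(y,h)<\ep$. Shrink $U\ni y$ and $V\ni h$ so that $G<\ep$ on $\{y\}\times V$ and on $U\times\{h\}$. Put $V_0=V$.

\smallskip
(1) Let $\al$ follow a winning strategy at $y$. In round $n$, pick $f_n\in V_n$. The points $x'\in U\cap W_{n-1}$ with $G(x',f_i)<\ep$ for all $i\le n$ form a neighborhood of $y$ in $Y$. By $(*)$, player $\be$ can choose $x_n\in D$ in this neighborhood so that $V_{n+1}=\{f\in V_n:G(x_n,f)>2\ep\}$ is nonempty. Since $(x_n)$ accumulates, this contradicts Proposition~\ref{p:dl} with $U_n=\{x_n\}$.

\smallskip
(2) In round $n$, put $V_n=\{f\in V:|f(a_i)-h(a_i)|<2^{-n}\text{ for }i<n\}$. By $(*)$, player $\be$ can choose $f_n\in V_n$ for which $B_n=\{x'\in A_{n-1}\cap U:G(x',f_n)>2\ep\}$ is nonempty, and play $B_n$. This strategy loses some play. In that play there is $z\in\bigcap_nB_n$ in the closure of $\{a_i:i\in\om\}$. Every $f\in\bigcap_n\cl{V_n}$ agrees with $h$ at all the $a_i$, hence at $z$, so $G(z,f)<\ep$. But $G(z,f_n)>2\ep$ for all $n$, contrary to Proposition~\ref{p:nest}(i).

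\smallskip
(3) By (M), $G<\ep$ on some box of $Y\times P$ contained in $U\times V$. This contradicts $(*)$.

\smallskip
(4) Let $\al$ follow a winning strategy at $y$. If $W_n$ meets $U$, then by $(*)$ player $\be$ can choose $x_n\in W_n\cap U$ so that $V_{n+1}=\{f\in V_n:G(x_n,f)>2\ep\}$ is nonempty. Otherwise $\be$ chooses any $x_n\in W_n$, and we put $V_{n+1}=V_n$. The point $y$ is in the closure of those $x_n$ that lie in $U$. Hence $G(y,f)\ge2\ep$ for $f\in\bigcap_n\cl{V_n}$, whereas $G(y,\cdot)\le\ep$ on $\cl V$.

\smallskip
(5) This is a special case of (4): player $\al$ wins by listing a countable $\pi$-base at $y$.
\end{proof}

\section{Images of $k_\sigma$-flavoured spaces}\label{s:flav}

A set $D\subset Z$ is \emph{relatively countably compact} if every sequence in $D$ accumulates in $Z$. The space $Z$ is \emph{$k_\sigma$-flavoured} if the following condition implies that $g\in\R^Z$ is continuous: for each countable union $D$ of relatively countably compact sets, $g$ agrees on $\cl D$ with a member of $C_p(Z)$. The space $Z$ is \emph{$\om$-stable} if each continuous image of $Z$ that maps continuously and injectively into $\R^\om$ has a countable network. The inequality $e(Z)\le\om$ means that every uncountable subset of $Z$ has a limit point.

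The propositions of this section are known \cite{A92,A97,OR}, and we include direct proofs. The first, due to Arhangel'skii, uses three classical facts (see \cite{A92}).
\begin{itemize}
\item For compact $K$, relatively countably compact subsets of $C_p(K)$ are precompact \cite{Eb}.
\item \emph{Eberlein compacta}, that is, compact subspaces of $C_p(C)$ with $C$ compact, are preserved by countable products and closed subspaces.
\item Pseudocompact subspaces of Eberlein compacta are closed \cite{PS}.
\end{itemize}

\begin{proposition}\label{p:flav}
If $Z$ is $k_\sigma$-flavoured, then every pseudocompact $Q\subset C_p(Z)$ is precompact.
\end{proposition}

\begin{proof}
Let $K$ be the closure of $Q$ in $\R^Z$, and write $K|A$ for the set of restrictions to $A$. For countable $A$ the space $Q|A$ is compact, so $K|A=Q|A$. Hence the map $\delta\colon Z\to C_p(K)$, $\delta(z)(g)=g(z)$, is continuous on countable subspaces.

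Let $D=\bigcup_nD_n$, with each $D_n$ relatively countably compact. Then $\delta(D_n)$ is relatively countably compact in $C_p(K)$, so its closure $C_n$ is compact. The space $K|D_n$ is homeomorphic to the natural image of $K$ in $C_p(C_n)$. Thus $K|D\subset\prod_nK|D_n$ is an Eberlein compactum, and it equals its dense pseudocompact subspace $Q|D$.

So each $g\in K$ agrees on $D$ with some $f\in Q$. For $z\in\cl D$ it likewise agrees on $D\cup\{z\}$ with some $f'\in Q$, whence $g(z)=f'(z)=f(z)$. Therefore $g=f$ on $\cl D$, and $g$ is continuous.
\end{proof}

Call a sequence $(p_\al)_{\al<\om_1}$ \emph{free} if $\{p_\be:\be\le\al\}$ and $\{p_\be:\be>\al\}$ have disjoint closures for each $\al$.

\begin{proposition}\label{p:free}
Let $Z$ satisfy {\rm(a)}, {\rm(b)} or {\rm(c)}, and let $K\subset C_p(Z)$ be compact. Then no finite power $K^n$ contains a free sequence.
\end{proposition}

\begin{proof}
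Suppose that $(p_\al)$ is free in $K^n$, and assume (a) or (b). For $p=(h_i)\in K^n$ and $t=(z_j)\in Z^m$, put $p(t)=(h_i(z_j))\in\R^{nm}$. Disjoint compact subsets of a product have disjoint projections to some finite subproduct. So for each $\al$ there are $m$, a point $t_\al\in Z^m$ and disjoint finite unions $A,B$ of closed rational cubes such that
\[
p_\be(t_\al)\in A\ \text{ for }\be\le\al,\qquad p_\be(t_\al)\in B\ \text{ for }\be>\al.
\]
Passing to an uncountable subsequence, we make $m$, $A$ and $B$ independent of $\al$. The points $t_\al$ are then distinct, so they have a limit point $t$. Let $\gamma\le\om_1$ be least such that $t$ is a limit point of $\{t_\al:\al<\gamma\}$. Then $\gamma$ is a limit ordinal, and $t$ is in the closure of $\{t_\al:\be<\al<\gamma\}$ for each $\be<\gamma$. Hence $p_\be(t)\in A$ for $\be<\gamma$. Take $p\in\bigcap_{\al<\gamma}\cl{\{p_\be:\al<\be<\gamma\}}$. Then $p(t)\in A$. On the other hand, $p(t_\al)\in B$ for all $\al<\gamma$, so $p(t)\in B$. This is a contradiction.

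In case (c) we use three published theorems.
\begin{itemize}
\item For compact $K$, a subspace $T\subset C_p(K)$ with $e(T)\le\om$ is Lindel\"of (Baturov; see \cite[III.6.1]{A92}).
\item Under PFA, if $T$ is Lindel\"of, then compact subspaces of $C_p(T)$ have countable tightness \cite[IV.11.14]{A92}.
\item Finite products of countably tight compacta are countably tight \cite{Ma}.
\end{itemize}
Apply them to the natural image $T$ of $Z$ in $C_p(K)$. Since $K$ embeds in $C_p(T)$, the space $K^n$ has countable tightness. So a point lying in the closures of all tails of $(p_\al)$ also lies in the closure of an initial segment, and the sequence is not free.
\end{proof}

In the next proof, the first step is Arhangel'skii's free sequence argument. The first partial order goes back to Szentmikl\'ossy and Todor\v cevi\'c (see \cite{Sz} and \cite[Section 3]{R26b}). The use of a second one follows the idea of the metrization theorems of Reznichenko and Okunev (see \cite[IV.8]{A92} and \cite{OR}).

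\begin{proposition}\label{p:gd}
Let $Z$ satisfy {\rm(a)}, {\rm(b)} or {\rm(c)}. Then every nonempty compact $K\subset C_p(Z)$ has a $G_\delta$-point.
\end{proposition}

\begin{proof}
Some nonempty closed $G_\delta$-set $H\subset K$ lies in the closure of a countable set $S\subset K$. Otherwise we could choose decreasing closed $G_\delta$-sets $H_\al$ and points $p_\al\in H_\al$, for $\al<\om_1$, with $H_\al$ disjoint from $\cl{\{p_\be:\be<\al\}}$. The sequence $(p_\al)$ would be free.

In case (a), the natural image of $Z$ in $\R^{\cl S}$ projects injectively to $\R^S$, so it is separable. Hence countably many points of $Z$ separate the members of $\cl S$, and each point of $H$ is a $G_\delta$-point of $K$.

In cases (b) and (c), $\mathrm{MA}(\om_1)$ holds. Suppose that $K$ has no $G_\delta$-point. Then each nonempty closed $G_\delta$-subset of $H$ contains functions $f,f'$ with $f(z)>f'(z)$ for some $z$. Keep $f$ and $z$, and pass to the subset of those $h$ with $h(z)=f'(z)$. Repeat this $\om_1$ times, taking intersections at limit stages, and thin out. We obtain $f_\al\in H$, $z_\al\in Z$ and rationals $r<q<s$ such that
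\[
f_\al(z_\al)>s,\qquad f_\be(z_\al)<r\ \text{ for }\be>\al.
\]

Order by reverse inclusion the finite sets $a\subset\om_1$ such that $f_\be(z_\al)<q$ for all $\be<\al$ in $a$. This order is ccc. Indeed, by the $\Delta$-system lemma an uncountable antichain would give $n$-element sets $a_\xi$, $\xi<\om_1$, with the following property: if $\xi<\eta$, then $\max a_\xi<\min a_\eta$, and $f_\be(z_\al)\ge q$ for some $\be\in a_\xi$ and $\al\in a_\eta$. The continuous function
\[
(h_1,\dots,h_n)\mapsto\max\{h_i(z_\al):i\le n,\ \al\in a_\eta\}
\]
is then at least $q$ at $p_\xi=(f_\be)_{\be\in a_\xi}$ for $\xi\le\eta$, and less than $r$ for $\xi>\eta$. So $(p_\xi)$ would be free in $K^n$. Under $\mathrm{MA}(\om_1)$, every uncountable subset of a ccc order contains uncountably many pairwise compatible elements. Applied to singletons, this gives an uncountable $I\subset\om_1$ with $f_\be(z_\al)<q$ for all distinct $\al,\be\in I$. In particular, the points $z_\al$, $\al\in I$, are distinct.

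Call a finite set $F\subset S$ \emph{good} for a finite $a\subset I$ if
\begin{itemize}
\item for each $\al\in a$, some $h\in F$ has $h(z_\al)>s$, and
\item no $h\in F$ has $h(z_\al)>q$ for two different $\al\in a$.
\end{itemize}
Good sets exist, since each $f_\al$ lies in $\cl S$. Consider the conditions $(F_0,\dots,F_{k-1};a)$, where $F_i\subset S$ and $a\subset I$ are finite. A condition is extended by appending sets good for $a$ and enlarging $a$. Conditions with the same list $(F_i)$ are compatible, so this order is ccc. By $\mathrm{MA}(\om_1)$ there is a sequence $(F_n)$ such that, for every finite $a\subset I$, all but finitely many $F_n$ are good for $a$.

Choose $m$ and an uncountable $I'\subset I$ such that $F_n$ is good for $\{\al\}$ whenever $n\ge m$ and $\al\in I'$. Let $z$ be a limit point of $\{z_\al:\al\in I'\}$. As $F_n$ is finite, for each $n\ge m$ some $h_n\in F_n$ has $h_n(z)\ge s$. An accumulation point $h\in K$ of $(h_n)$ is continuous and has $h(z)\ge s$. Hence $h(z_\al)>q$ and $h(z_\be)>q$ for some distinct $\al,\be\in I'$. The same inequalities hold for infinitely many $h_n$, so infinitely many $F_n$ are not good for $\{\al,\be\}$. This is a contradiction.
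\end{proof}

\begin{theorem}\label{t:flav}
Case {\rm(7)} of Theorem~\ref{t:main} holds.
\end{theorem}

\begin{proof}
Let $\ph\colon Z\to Y$ be a continuous surjection, let $P\subset C_p(X)$ be pseudocompact, and let $V\subset P$ be nonempty and open. The set $\{h\circ\ph:h\in\cl V\}$ is pseudocompact. By Propositions~\ref{p:flav} and~\ref{p:gd}, its closure $K$ in $C_p(Z)$ is compact and has a $G_\delta$-point $g$. Thus $g$ is determined within $K$ by its values at countably many points $z_0,z_1,\dots$ of $Z$. The open sets
\[
V_n=\{h\in V:|h(\ph(z_i))-g(z_i)|<2^{-n}\text{ for }i\le n\}
\]
are nonempty and decreasing, and each $h\in\bigcap_n\cl{V_n}$ satisfies $h\circ\ph=g$. Since $Y$ is dense, there is only one such $h$. By Proposition~\ref{p:nest}(ii), it is a point of $\cl V$ of countable $\pi$-character in $P$. By regularity such points are dense in $P$, and Proposition~\ref{p:pi} applies.
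\end{proof}

Theorems~\ref{t:sigma}, \ref{t:games} and~\ref{t:flav} together prove Theorem~\ref{t:main}.

\end{document}
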